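\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Lift}{\textsc{Lift}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Wong sequences and the algebraic rank of polynomials\\
in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

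\begin{document}

\maketitle

\begin{abstract}
The algebraic rank of a list of polynomials is the largest number of
algebraically independent polynomials in the list. For polynomials of bounded
degree, Bhargava, Bl\"aser, Jindal and Pandey approximated it within a factor
$1-\varepsilon$ in deterministic polynomial time. Their scheme relies on the
Jacobian criterion, which fails in small characteristic.

Our first algorithm removes this restriction: it is a deterministic
polynomial-time approximation scheme for the algebraic rank of bounded-degree
polynomials over \emph{every} field. Our second algorithm is randomized and
takes arithmetic circuits over a finite field. For degree $D$ it achieves the
factor $1-\varepsilon$ in time $2^{O((\log D)^2/\varepsilon^2)}$ times a fixed
polynomial. It also computes the exact rank in time $t^{O(\log t)}$ times a
fixed polynomial, where $t$ bounds the inseparability of the input; the
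previous bound had $t$ in the exponent. The first algorithm builds on Wong
sequences, which Ivanyos, Karpinski, Qiao and Santha used for Edmonds' problem,
and which we carry over to the Taylor expansions of a polynomial map.
\end{abstract}

\section{Introduction}\label{sec:intro}

Jacobi showed in 1841 that complex polynomials are algebraically independent
exactly when their gradients are linearly independent at a generic point.
Counting the independent members of a list of polynomials thus becomes a rank
computation for a symbolic matrix, a question of the kind raised by Edmonds
\cite{Edm67}. This paper is about fields of small characteristic, where
Jacobi's criterion is false.

Let $\F$ be a field and $f=(f_1,\dots,f_m)$ a list of polynomials in
$\F[x_1,\dots,x_n]$, of degree at most $D$, where $D\geq2$. We call a subset $S$
of $[m]=\{1,\dots,m\}$ \emph{independent} if the $f_l$, $l\in S$, are
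algebraically independent over $\F$. The independent sets form a matroid, which
does not change when $\F$ is extended. Its rank is the \emph{algebraic rank} of
$f$, denoted by $r$ throughout. It equals the transcendence degree of $\F(f)$
over $\F$.

What is known about computing $r$ depends on the characteristic. If it is zero
or larger than $D^r$, then $r$ is the rank of the Jacobian matrix
\cite{DGW09,BMS13}, and evaluation at a random point finds it. A deterministic
polynomial-time algorithm is not in sight: already for $D=2$ it would solve
Edmonds' problem, and so imply circuit lower bounds \cite{KI04}. Approximation
is possible, however. Bl\"aser, Jindal and Pandey \cite{BJP18} found a
deterministic polynomial-time approximation scheme (PTAS) for Edmonds' problem.
Together with Bhargava \cite{BBJP19} they extended it to matrices with entries
of bounded degree. Applied to the Jacobian, this gives a PTAS for the algebraic
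rank of bounded-degree polynomials.

In small characteristic $p$ this route is closed. The polynomials
$x_1^p,\dots,x_n^p$ are independent and their Jacobian is zero, and such
$p$-th powers can be hidden behind many substitutions. No randomized
polynomial-time algorithm for $r$ is known, and the extension of \cite{BBJP19}
to small characteristic has remained open. We know of no earlier approximation
scheme, deterministic or randomized, even for quadratic polynomials over
$\F_2$. Our main goal is to give one.

We count steps on an algebraic RAM, where a field operation or an equality test
costs one unit. Over an infinite field the machine may ask for any number of
distinct field elements.

\begin{theorem}\label{thm:main1}
Let $\F$ be any field, $0<\varepsilon\leq1$, and
$q=\lceil D^{1/\varepsilon}\rceil$. There is a deterministic algorithm which,
given the coefficients of $f$, finds an independent set of size at least
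$(1-\varepsilon)r$ in $(n+m+q)^{O(q)}$ steps. Over finite fields and over $\Q$,
its bit complexity is at most this bound times a polynomial in the input length.
\end{theorem}

For fixed $D$ and $\varepsilon$ the running time is polynomial. With random
bits we can take $\varepsilon$ out of the exponent and allow circuits as input.
Let $\F$ be finite of characteristic $p$, and put $K=\F(x_1,\dots,x_n)$ and
$L=\F(f)$. The \emph{inseparability} $\tau(f)$ is the least power $t$ of $p$
such that the compositum $K^tL$ is separable over $L$. When $r=n$, it is the
least such $t$ for which every $x_i^t$ is separable over $L$.

\begin{theorem}\label{thm:main2}
Let $\F$ be a finite field of characteristic $p$. There is a randomized
algorithm which takes a power $t$ of $p$ and arithmetic circuits for $f$ of
total size $\sigma\geq n+m$, and runs in time
$t^{O(\log_p t)}(\sigma\log|\F|)^{O(1)}$. With probability at least $2/3$ it
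returns an independent set $S$ such that
\begin{enumerate}
\item $|S|\geq\bigl(1-\frac{\log D}{\log (pt)}\bigr)r$, and
\item $|S|=r$ if $t\geq\tau(f)$.
\end{enumerate}
\end{theorem}

Taking for $t$ the largest power of $p$ below $D^{1/\varepsilon}$ gives the
factor $1-\varepsilon$ in time
$2^{O((\log D)^2/\varepsilon^2)}(\sigma\log|\F|)^{O(1)}$. This is
quasi-polynomial for circuits of polynomial degree. Taking the largest power of
$p$ below $2^{\sqrt{\log\sigma}}$ gives the factor
$1-\log D/\sqrt{\log\sigma}$ in polynomial time. Logarithms without a
subscript are binary.

The first algorithm uses an idea from Ivanyos, Karpinski, Qiao and
Santha \cite{IKQS15}. To decide whether a matrix $A$ in a matrix space can be
improved, they follow the second Wong sequence, which starts from $\ker A$. If
the sequence stays inside $\im A$, it yields a witness that bounds the rank from
above. If it \emph{overflows}, then for the spaces they treat it yields a matrix
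of larger rank. We apply this alternative to matrices that describe the algebra
$\F[f]$ up to order $q$ around a point. An overflow moves us to a better point.
When there is none, we prove that the lowest-order terms of the algebra are
generated by $p^i$-th powers of independent linear forms. The number of these
forms is at most $r$ and at least $(1-\varepsilon)r$. The second algorithm finds
this number at a random point, by means of a chain of subspaces that resembles the first Wong
sequence.

\subsection{Comparison with previous works}\label{subsec:previous}

Wong sequences were defined for matrix pencils in \cite{Won74} and for pairs of
matrix spaces in \cite{IKQS15}. They are also used in work on the
noncommutative rank; see \cite{IQS18} and, recently, \cite{Iwa26}. The idea of
stopping the sequence after a bounded number of steps, and of searching locally
for an overflow, is due to \cite{BJP18}. It was extended to polynomial entries
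in \cite{BBJP19}. Section~\ref{sec:wong} restates this idea in the form we need.
The new points are the matrices to which it is applied, and what the absence of
an overflow implies for them. The scheme of \cite{BBJP19} has exponent
$O(D^2/\varepsilon)$, so it remains the faster one where the Jacobian criterion
holds.

The complexity of testing algebraic independence in small characteristic was
asked by Dvir, Gabizon and Wigderson \cite{DGW09}. Mittmann, Saxena and
Scheiblechner \cite{MSS14} placed the problem in $\mathrm{NP}^{\#\mathrm{P}}$,
and Guo, Saxena and Sinhababu \cite{GSS19} in $\mathrm{AM}\cap\mathrm{coAM}$.

The closest earlier algorithm is that of Pandey, Saxena and Sinhababu
\cite{PSS18}. They shift the variables at random and test whether one
polynomial is a function of the others up to order $t$. This is correct when $t$
bounds the inseparability, and takes time polynomial in $\sigma$ and
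$\binom{n+t}{n}$. Our witnesses are truncated functional dependences of the same
kind, and we owe this notion to them. We show that a locally optimal shift can
replace the random one, and that a bounded order gives a good approximation
whatever the inseparability is. Theorem~\ref{thm:main2} also improves their
exact algorithm. As $n$ grows, their bound is polynomial only for constant $t$.
Ours is polynomial for $t\leq 2^{O(\sqrt{\log\sigma})}$ and quasi-polynomial for
$t\leq\sigma^{O(1)}$.

Three classical ideas enter the proofs. The counting in
Lemma~\ref{lem:witness} is of the kind used for Perron's bound on annihilating
polynomials; see \cite{Plo05}. The passage from translation invariance to
additive forms in Section~\ref{sec:stable} is modelled on the theory of the
ridge of a cone \cite{Hir70,Gir75}. Section~\ref{sec:first} uses the structure
of purely inseparable extensions \cite{Pic49,Ras71}.

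\paragraph{Organization.} Section~\ref{sec:wong} treats overflow for matrices of
polynomials. Section~\ref{sec:second} connects it with algebraic rank and
derives Theorem~\ref{thm:main1} from a structure theorem, whose proof occupies
Section~\ref{sec:stable}. Theorem~\ref{thm:main2} is proved in
Section~\ref{sec:first}. Section~\ref{sec:limits} gives examples that delimit
the results.

\section{Wong sequences for matrices of polynomials}\label{sec:wong}

For a list of variables $s=(s_1,\dots,s_n)$, we write $(s)$ for the ideal they
generate. The \emph{order} $\ord g$ of a polynomial or power series $g$ is the
least degree of a term of $g$, with $\ord 0=\infty$. The \emph{initial form}
$\ini(g)$ is the sum of the terms of that degree.

For linear maps $A,B:V\to V'$, the first and second Wong sequences are
\[
U_0=V,\quad U_{i+1}=B^{-1}(A(U_i)),\qquad\text{and}\qquad
W_0=0,\quad W_{i+1}=B(A^{-1}(W_i)).
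\]
Over a large enough field, $A$ has maximum rank in $\langle A,B\rangle$ if and
only if every $W_i$ lies in $\im A$ \cite{IKQS15}. We need a version of this
statement for polynomial entries and up to a given order.

Let $M(x)$ be a matrix with $N$ rows and entries in $\F[x_1,\dots,x_n]$ of
degree at most $\delta$, where $\delta\geq 1$. Fix $a\in\F^n$, and write
$M(a+s)=A+B(s)$ with $A=M(a):V\to V'$. Choose decompositions $V=V_1\oplus\ker A$
and $V'=\im A\oplus V_2$. In block form,
\[
M(a+s)=\begin{bmatrix}A_1+B_{11}&B_{12}\\ B_{21}&B_{22}\end{bmatrix},
\]
where $A_1$ is invertible and the $B_{ij}$ vanish at $s=0$. Let $A':V'\to V$
equal $A_1^{-1}$ on $\im A$ and zero on $V_2$. Let $\pi$ be the projection onto
$V_2$ along $\im A$. The \emph{overflow series} is the Schur complement
\[
\Omega(s)=B_{22}-B_{21}(A_1+B_{11})^{-1}B_{12}
=\pi\sum_{i\geq0}\bigl(-B(s)A'\bigr)^iB(s)\Big|_{\ker A},
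\]
a matrix over $\F[[s]]$. For a pencil $A+sB$ in one variable, $\Omega$ has no
term of degree at most $k$ exactly when $W_1,\dots,W_k\subseteq\im A$.

\begin{definition}\label{def:stable}
The matrix $M$ is \emph{$q$-stable at $a$} if every $v\in\ker M(a)$ is the
constant term of a polynomial vector $v(s)$ with $M(a+s)v(s)\equiv0$ modulo
$(s)^q$.
\end{definition}

Stability is preserved by field extensions. A direct sum of matrices is stable
at $a$ if and only if each summand is. Fix a set $\Lambda\subseteq\F$ with
$|\Lambda|=\max(q,N\delta+1)$ and a subset $\Lambda_0\subseteq\Lambda$ of size
$q$. A \emph{neighbour} of $a$ is a point $a+\lambda v$, where
$\lambda\in\Lambda$, and where $v$ has at most $q-1$ nonzero coordinates, all in
$\Lambda_0$.

\begin{lemma}\label{lem:overflow}
If $M$ is not $q$-stable at $a$, then $\rk M(a')>\rk M(a)$ for some neighbour
$a'$ of $a$.
\end{lemma}

\begin{proof}
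For $v\in\ker A$, the vector $v(s)=v-(A_1+B_{11})^{-1}B_{12}v$ has constant term
$v$, and $M(a+s)v(s)=\Omega(s)v$. Since $M$ is not stable, some entry of
$\Omega$ has a nonzero homogeneous component $\omega$ of degree less than $q$.
Pick a monomial of $\omega$ and set the variables outside it to zero. What
remains is a nonzero polynomial of degree less than $q$ in at most $q-1$
variables. So $\omega(v)\neq0$ for a direction $v$ of the permitted kind, and
$\Omega(\lambda v)$ is a nonzero matrix of power series in $\lambda$.

Over $\F((\lambda))$, the matrix $M(a+\lambda v)$ has rank
$\rk A+\rk\Omega(\lambda v)>\rk A$. Hence one of its minors of size $\rk A+1$ is
a nonzero polynomial in $\lambda$. This polynomial has degree at most $N\delta$,
so it does not vanish on all of $\Lambda$.
\end{proof}

Starting from $0$ and moving to a neighbour of larger rank whenever there is
one, we stop after at most $N$ moves. This gives the following.

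\begin{proposition}\label{prop:search}
A point at which $M$ is $q$-stable can be found by computing the rank of $M$ at
$O\bigl(N|\Lambda|(nq+1)^q\bigr)$ points.
\end{proposition}

We shall use stability through the next lemma.

\begin{lemma}\label{lem:generate}
Let $M$ be $q$-stable at $a$, let $\rho=\rk M(a)$, and let $R=\F[s]/(s)^q$. The
$R$-module spanned by the columns of $M(a+s)$ is generated by any $\rho$ of its
elements whose constant terms are linearly independent.
\end{lemma}

\begin{proof}
Lift a basis of $\ker A$ as in Definition~\ref{def:stable}, and add a basis of
$V_1$. These vectors form a basis of $R\otimes V$, because $R$ is local and
their constant terms form a basis of $V$. The lifted vectors are sent to zero,
so the module has $\rho$ generators. Express the $\rho$ given elements in these
generators by a square matrix over $R$. Its constant term is invertible, and
therefore so is the matrix.
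\end{proof}

\section{The second Wong sequence and algebraic rank}\label{sec:second}

In this section and the next, $p$ is the characteristic of $\F$ if that is
positive, and $p=1$ otherwise.

\subsection{Jet algebras and witnesses}

Let $y=(y_1,\dots,y_n)$ be new variables. For $a\in\F^n$, let
$\cA_a\subseteq\F[y]$ be the algebra generated by the polynomials
$f_l(a+y)-f_l(a)$, $l\in[m]$. The \emph{jet algebra} $J_k(a)$ is the image of
$\cA_a$ in $\F[y]/(y)^k$.

\begin{definition}
A set $S\subseteq[m]$ is a \emph{$q$-witness at $a$} if the polynomials
$f_l(a+y)-f_l(a)$ with $l\in S$ generate the algebra $J_q(a)$.
\end{definition}

Let $\fn$ be the maximal ideal of $J_q(a)$. It is nilpotent, so $S$ is a witness
if and only if the corresponding polynomials span $\fn/\fn^2$. The minimum size
of a witness is thus $\dim\fn/\fn^2$, and linear algebra finds a witness of this
size. Like the singularity witnesses of \cite{IKQS15}, ours bound the rank from
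above, although only approximately.

\begin{lemma}\label{lem:witness}
If a $q$-witness $S$ at some point is independent, then $q^{\,r-|S|}\leq D^r$.
\end{lemma}

\begin{proof}
After a translation and a renumbering, we may assume that the point is $0$, that
$f(0)=0$, that $S=[c]$, and that $[r]$ is independent. For $c<l\leq r$ there is
a polynomial $P_l$ such that $\eta_l=f_l-P_l(f_1,\dots,f_c)$ has order at least
$q$. The elements $f_1,\dots,f_c,\eta_{c+1},\dots,\eta_r$ generate the algebra
$\F[f_1,\dots,f_r]$. We estimate the dimension of this algebra modulo
$(y)^{hD+1}$, for large $h$.

The monomials of degree at most $h$ in $f_1,\dots,f_r$ are linearly independent
polynomials of degree at most $hD$. They stay independent modulo $(y)^{hD+1}$,
so the dimension is at least $\binom{h+r}{r}\sim h^r/r!$. On the other hand, the
monomial $f_1^{\alpha_1}\cdots f_c^{\alpha_c}
\eta_{c+1}^{\alpha_{c+1}}\cdots\eta_r^{\alpha_r}$ vanishes modulo $(y)^{hD+1}$
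unless
\[
\alpha_1+\dots+\alpha_c+q(\alpha_{c+1}+\dots+\alpha_r)\leq hD.
\]
The number of solutions $\alpha\in\N^r$ is asymptotic to
$(hD)^r/(r!\,q^{r-c})$. Letting $h$ tend to infinity gives the claim.
\end{proof}

\subsection{Stable points}

It remains to find a point at which a smallest witness is independent. For
$k\geq1$, define a matrix $M_k(x)$ with rows indexed by the monomials in $y$ of
degree less than $k$, and columns indexed by the $\alpha\in\N^m$ with
$|\alpha|<k$. Column $\alpha$ lists the coefficients of
\[
\bigl(f(x+y)-f(x)\bigr)^\alpha
=\prod_{l=1}^m\bigl(f_l(x+y)-f_l(x)\bigr)^{\alpha_l}\pmod{(y)^k}.
\]
The entries are polynomials in $x$ of degree at most $Dk$, and the column space
of $M_k(a)$ is $J_k(a)$. We say that $a$ is \emph{$q$-stable for $f$} if
$M_1\oplus\dots\oplus M_q$ is $q$-stable at $a$. The following structure theorem
is proved in Section~\ref{sec:stable}.

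\begin{theorem}\label{thm:structure}
Let $\F$ be perfect and let $a$ be $q$-stable for $f$. Then there are linearly
independent linear forms $\ell_1,\dots,\ell_c$ in $y$, powers $q_1,\dots,q_c<q$
of $p$, and elements $g_1,\dots,g_c\in\cA_a$, such that
$\ini(g_i)=\ell_i^{q_i}$ for all $i$, and $g_1,\dots,g_c$ generate $J_q(a)$.
\end{theorem}

It yields a substitute for the Jacobian criterion.

\begin{corollary}\label{cor:criterion}
Let $\F$ be any field, let $a$ be $q$-stable for $f$, and let $S$ be a
$q$-witness at $a$ of minimum size. Then $S$ is independent and
$q^{\,r-|S|}\leq D^r$. For perfect $\F$, the size of $S$ is the number $c$ of
Theorem~\ref{thm:structure}.
\end{corollary}

\begin{proof}
Extending $\F$ changes neither the hypotheses nor independence, so assume that
$\F$ is perfect. Since the $g_i$ generate $J_q(a)$, we have
$|S|=\dim\fn/\fn^2\leq c$.

As $S$ is a witness, each $g_i$ is congruent modulo $(y)^q$ to a polynomial
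$g_i'$ in the $f_l(a+y)$, $l\in S$. Since $q_i<q$, we still have
$\ini(g_i')=\ell_i^{q_i}$. These initial forms are algebraically independent,
and hence so are the $g_i'$. Indeed, let $P\neq0$ be a polynomial, and let $P_0$
be its part of lowest weight when the $i$th variable has weight $q_i$. Then
$P(g_1',\dots,g_c')$ has the nonzero initial form
$P_0(\ell_1^{q_1},\dots,\ell_c^{q_c})$.

So the $f_l$, $l\in S$, have algebraic rank at least $c\geq|S|$. Therefore
$|S|=c$ and $S$ is independent. The inequality follows from
Lemma~\ref{lem:witness}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main1}.]
The matrix $M=M_1\oplus\dots\oplus M_q$ has $N\leq q(n+1)^q$ rows and at most
$q(m+1)^q$ columns, and its entries have degree at most $Dq\leq q^2$. The set
$\Lambda$ of Section~\ref{sec:wong} therefore has $(n+q)^{O(q)}$ elements. If
$\F$ is too small to contain it, we pass to an extension with fewer than
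$|\Lambda|^2$ elements, which is found by exhaustive search.

By Proposition~\ref{prop:search} we find a point $a$ that is $q$-stable for $f$.
We then compute a smallest $q$-witness $S$ at $a$. For this, note that $\fn^2$
is spanned by the columns of $M_q(a)$ with $|\alpha|\geq2$. Evaluating $M$ at a
point and computing ranks takes $(n+m+q)^{O(q)}$ steps, so the same bound holds
for the whole algorithm. By Corollary~\ref{cor:criterion}, $S$ is independent
and
\[
r-|S|\leq r\,\frac{\log D}{\log q}\leq\varepsilon r.
\]

Over a finite field the bound on the bit complexity is immediate. Over $\Q$ we
take initial segments of $\N$ for $\Lambda$ and $\Lambda_0$. Every point examined
is then an integer vector with entries at most $(N+1)|\Lambda|q$. So the entries
of the evaluated matrices have polynomial length, and Gaussian elimination on
them runs in polynomial time.
\end{proof}

\section{The jet algebra at a stable point}\label{sec:stable}

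This section contains the proof of {\bf Theorem~\ref{thm:structure}}.

\paragraph{The setting.} After a translation we may assume that $a=0$ and
$f(0)=0$. Write $\cA=\cA_0$. Let $G_k$ be the space of degree-$k$ components of
those elements of $\cA$ that have order at least $k$. Then $G=\bigoplus_kG_k$ is
a graded subalgebra of $\F[y]$. If the initial forms of some elements of $\cA$
form a basis of $G_0\oplus\dots\oplus G_{k-1}$, then these elements form a basis
of $J_k(0)$. We prove the following statement for $k=1,\dots,q$.

\begin{quote}
$(H_k)$ There are independent linear forms $\ell_1,\dots,\ell_c$ and powers
$q_1,\dots,q_c<k$ of $p$ such that $C=\F[\ell_1^{q_1},\dots,\ell_c^{q_c}]$ is
contained in $G$ and agrees with $G$ in all degrees below $k$.
\end{quote}

Whenever $(H_k)$ holds, we choose $g_i\in\cA$ with $\ini(g_i)=\ell_i^{q_i}$. For
$\alpha\in\N^c$ we put
\[
w(\alpha)=\sum_iq_i\alpha_i,\qquad g^\alpha=\prod_ig_i^{\alpha_i},\qquad
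\ell^{[\alpha]}=\prod_i\ell_i^{q_i\alpha_i}=\ini(g^\alpha).
\]
The $g^\alpha$ with $w(\alpha)<k$ are then a basis of $J_k(0)$. In particular,
$(H_q)$ implies the theorem. The statement $(H_1)$ holds with $c=0$. For the
induction, assume $(H_k)$ for some $k<q$.

\paragraph{Translating an initial form.} Stability says that the basis of
$J_k(0)$ survives a small translation. This forces the next initial forms to be
translation invariant modulo the earlier ones. We write $\F[s]\otimes C$ for the
$\F[s]$-span of $C$ in $\F[s,y]$.

\begin{lemma}\label{lem:translate}
Every $h\in G_k$ satisfies $h(s+y)-h(y)\in\F[s]\otimes C$.
\end{lemma}

\begin{proof}
Let $h\neq 0$ be the initial form of $g\in\cA$. For any polynomial $P$, Taylor
expansion writes $P(f(s+y))$ as a combination of the products
$(f(s+y)-f(s))^\beta$ with coefficients in $\F[s]$. The products with
$|\beta|\geq k$ lie in $(y)^k$. Thus $g(s+y)$ and all the $g^\alpha(s+y)$, taken
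modulo $(y)^k$, belong to the module spanned by the columns of $M_k(s)$. By
Lemma~\ref{lem:generate} there are polynomials $u_\alpha(s)$ such that
\[
H(s,y):=g(s+y)-\sum_{w(\alpha)<k}u_\alpha(s)\,g^\alpha(s+y)\ \in\ (y)^k+(s)^q.
\]
As $q>k$, all terms of $H$ have total degree at least $k$.

We claim that $\ord u_\alpha+w(\alpha)\geq k$ for every $\alpha$. Suppose that
the minimum $\nu$ of these numbers is less than $k$. The degree-$\nu$ component
of $-H$ is then $\sum\ini(u_\alpha)(s)\,\ell^{[\alpha]}(s+y)$, summed over the
$\alpha$ that attain the minimum. Substituting $y-s$ for $y$ turns it into
$\sum\ini(u_\alpha)(s)\,\ell^{[\alpha]}(y)$. This is nonzero, since the
$\ell^{[\alpha]}(y)$ are linearly independent over $\F[s]$. So $H$ has a term of
degree $\nu<k$, a contradiction.

By the claim, the degree-$k$ component of $H$ is
\[
h(s+y)-\sum_\alpha u_\alpha'(s)\,\ell^{[\alpha]}(s+y),
\]
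where $u'_\alpha$ is the component of $u_\alpha$ of degree $k-w(\alpha)>0$.
Since $k<q$, this expression lies in $(y)^k$. It has degree $k$, so it does not
involve $s$, and setting $s=0$ shows that it equals $h(y)$. Hence
$h(s+y)-h(y)=\sum_\alpha u'_\alpha(s)\ell^{[\alpha]}(s+y)$. The right-hand side
lies in $\F[s]\otimes C$, because
$\ell_i(s+y)^{q_i}=\ell_i(s)^{q_i}+\ell_i(y)^{q_i}$.
\end{proof}

\paragraph{Additive forms.} The conclusion of Lemma~\ref{lem:translate} is
unaffected by a linear change of coordinates applied to both $s$ and $y$. So we
may assume that $\ell_i=y_i$ for $i\leq c$. Then $C$ is spanned by monomials.

\begin{lemma}\label{lem:additive}
Let $h\in G_k$. If $k$ is not a power of $p$, then $h\in C$. Otherwise
$h\in C+\ell^k$ for a linear form $\ell$ in $y_{c+1},\dots,y_n$.
\end{lemma}

\begin{proof}
Let $y^\beta$ be a monomial of $h$ outside $C$, with coefficient $h_\beta$. There
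is an index $i$ with $\beta_i>0$ such that either $i>c$, or $i\leq c$ and $q_i$
does not divide $\beta_i$. Let $u$ be the largest power of $p$ dividing
$\beta_i$. If $i\leq c$ then $u<q_i$. So in both cases $y_i^u\notin C$.

Let $e_i$ be the $i$th unit vector. The monomial $s^{\beta-ue_i}y_i^u$ has
coefficient $\binom{\beta_i}{u}h_\beta$ in $h(s+y)$. This is nonzero, by Lucas'
theorem if $p>1$ and trivially if $p=1$. By Lemma~\ref{lem:translate} the
monomial must cancel against $h(y)$, which means that $\beta=ue_i$. Therefore
$k=u$ is a power of $p$. Moreover $i>c$, since otherwise $k=u<q_i<k$.

Thus the part of $h$ outside $C$ is zero unless $k$ is a power of $p$, and in
that case it has the form $\sum_{i>c}\lambda_iy_i^k$. As $\F$ is perfect, this
sum is the $k$th power of $\sum_{i>c}\lambda_i^{1/k}y_i$.
\end{proof}

If $k$ is not a power of $p$, Lemma~\ref{lem:additive} gives $(H_{k+1})$ with the
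same $C$. Otherwise, consider the linear forms $\ell$ in $y_{c+1},\dots,y_n$ with
$\ell^k\in G_k$. They form a vector space, because $\ell\mapsto\ell^k$ is
additive. Append a basis of this space to $\ell_1,\dots,\ell_c$, with exponent
$k$ for each new form. Since $C\subseteq G$, Lemma~\ref{lem:additive} shows that
the enlarged algebra contains $G_k$. This proves $(H_{k+1})$, and with it
Theorem~\ref{thm:structure}.

\section{The first Wong sequence and arithmetic circuits}\label{sec:first}

Now $\F$ is finite of characteristic $p$, $t=p^e$, and $q=pt$. A random point is
stable, but the jet algebra is too large to write down in the time allowed by
Theorem~\ref{thm:main2}. We shall count its generators by evaluating $f$ along
curves.

\subsection{The connection}

We first work at a generic point. Let $\E$ be the perfect closure of
$K=\F(x_1,\dots,x_n)$, and regard $\xi=(x_1,\dots,x_n)$ as a point of $\E^n$. Put
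\[
\Phi(y)=f(\xi+y)-f(\xi),\qquad \cO=\E[[y]],\qquad \fm=(y)\subset\cO,
\]
and let $I\subseteq\cO$ be the ideal generated by $\Phi_1,\dots,\Phi_m$. A
\emph{coordinate system} is a list $z_1,\dots,z_n\in\fm$ whose linear parts
$\bar z_1,\dots,\bar z_n$ are independent.

\begin{fact}[\cite{Pic49,Ras71}]\label{fact:pickert}
Let $K/K_0$ be a finite purely inseparable extension in characteristic $p$, and
let $\E$ be the perfect closure of $K$. Then $\E\otimes_{K_0}K$ is isomorphic as
an $\E$-algebra to $\E[z_1,\dots,z_d]/(z_1^{q_1},\dots,z_d^{q_d})$, for some
$d\geq 0$ and some powers $q_i>1$ of $p$.
\end{fact}

\begin{lemma}\label{lem:normal}
There are a coordinate system $z_1,\dots,z_n$ and powers $q_1,\dots,q_n\leq q$ of
$p$ such that
\[
I+(y_1^q,\dots,y_n^q)=(z_1^{q_1},\dots,z_n^{q_n}).
\]
Let $c$ be the number of indices $i$ with $q_i\leq t$. Then:
\begin{enumerate}
\item $c$ is the minimum number of generators of the $\cO$-module
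$(I+\fm^q)/\fm^q$;
\item $c\leq r$ and $q^{\,r-c}\leq D^r$;
\item $c=r$ if $t\geq\tau(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I'=I+(y_1^q,\dots,y_n^q)$. Since $K^q=\F(x_1^q,\dots,x_n^q)$, we have
$\E\otimes_{K^q}K=\E[y]/(y_1^q,\dots,y_n^q)$, with
$y_i=1\otimes x_i-x_i\otimes1$. Tensoring over $K^qL=K^q[f]$ instead imposes the
relations $\Phi_l=0$. Hence
\begin{equation}\label{eq:tensor}
\cO/I'\cong\E\otimes_{K^qL}K.
\end{equation}
Apply Fact~\ref{fact:pickert} and lift $z_1,\dots,z_d$ to $\fm$. They form a
basis of $\fm/(\fm^2+I')$. So they extend to a coordinate system by elements
$z_{d+1},\dots,z_n$ of $I'$, for which we put $q_i=1$. The ideal
$(z_1^{q_1},\dots,z_n^{q_n})$ is contained in $I'$ and has the same codimension,
so it equals $I'$. The $q$th power of every element of $\fm$ lies in $I'$, which
gives $q_i\leq q$.

(1) The module is minimally generated by the monomials $z_i^{q_i}$ with $q_i<q$,
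that is, with $q_i\leq t$.

(2) The rank of $M_1\oplus\dots\oplus M_q$ at $\xi$ is its rank over $K$, and no
point of $\E^n$ gives a larger one. By Lemma~\ref{lem:overflow}, $\xi$ is
$q$-stable for $f$ over $\E$. Let $c'$ be the size of a smallest $q$-witness at
$\xi$. By Corollary~\ref{cor:criterion} it suffices to show that $c=c'$.

The $\Phi_l$ of a witness generate $I$ modulo $\fm^q$, so $c\leq c'$.
Conversely, Theorem~\ref{thm:structure} provides $c'$ elements of $I$ whose
initial forms have degree less than $q$ and are powers of independent linear
forms. When an element of $I$ is expanded in the $z_i$, each of its monomials of
degree less than $q$ is divisible by some $z_i$ with $q_i\leq t$. So those $c'$
linear forms vanish on the common kernel of the $\bar z_i$ with $q_i\leq t$.
This kernel has codimension $c$, whence $c'\leq c$.

(3) By \eqref{eq:tensor}, $[K:K^qL]=\prod_iq_i$. The isomorphism also holds with
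$t$ in place of $q$, and $(y_1^t,\dots,y_n^t)=(z_1^t,\dots,z_n^t)$. So
$[K:K^tL]=\prod_i\min(q_i,t)$. For $K'=K^tL$ it follows that
$[K':(K')^pL]=p^{n-c}$. If $t\geq\tau(f)$, then $K'$ is a finitely generated
separable extension of $L$ of transcendence degree $n-r$. For such an extension
this index is $p^{n-r}$.
\end{proof}

We fix the coordinates $z_i$ for the analysis; the algorithm never computes
them. By the lemma there are vectors $\Gamma_i(y)\in\cO^m$ with
\begin{equation}\label{eq:phi}
\Phi\equiv\sum_{i:\,q_i\leq t}z_i^{q_i}\,\Gamma_i(y)\pmod{\fm^q}.
\end{equation}
The $\Phi_l$ generate a module of which the $z_i^{q_i}$ are minimal generators.
Hence the $c$ vectors $b_i=\Gamma_i(0)\in\E^m$ are linearly independent.

An \emph{arc} is a vector $\gamma\in(\lambda\E[[\lambda]])^n$, and its
\emph{velocity} is its coefficient of $\lambda$. For $k\leq q$, we have
$\Phi(\gamma)\equiv0\pmod{\lambda^k}$ if and only if $\ord z_i(\gamma)\geq k/q_i$
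for all $i$. If this holds and $k\leq t$, then by \eqref{eq:phi}
\begin{equation}\label{eq:coefficient}
\text{the coefficient of $\lambda^k$ in $\Phi(\gamma)$ is}\quad
\sum_{i:\,q_i\mid k}\zeta_i^{q_i}\,b_i,
\end{equation}
where $\zeta_i$ is the coefficient of $\lambda^{k/q_i}$ in $z_i(\gamma)$.

\begin{definition}
Put $U_{-1}=\E^n$. For $0\leq j\leq e$, let $U_j$ be the set of velocities of
the arcs $\gamma$ with $\Phi(\gamma)\equiv0\pmod{\lambda^{p^j+1}}$. We call
$U_{-1}\supseteq U_0\supseteq\dots\supseteq U_e$ the \emph{first Wong sequence of
$f$}.
\end{definition}

To see the reason for the name, suppose that $\Phi(y)=Ay+By^{(p)}$, where
$y^{(p)}$ is the vector of $p$th powers. A vector $v$ then lies in $U_j$ if and
only if $Av=0$ and there is a chain $v=v_0,v_1,\dots,v_j$ with
$Av_i=-Bv_{i-1}^{(p)}$. This is the first Wong sequence of the pair formed by
$A$ and $v\mapsto Bv^{(p)}$, intersected with $\ker A$.

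In general,
\[
U_j=\{v\in\E^n\mid\bar z_i(v)=0\text{ whenever }q_i\leq p^j\}.
\]
The inclusion $\subseteq$ follows from the criterion above. For $\supseteq$, take
the arc with $z_i(\gamma)=\lambda\bar z_i(v)$ for all $i$. Let $Y_j$ be the span
of the $b_i$ with $q_i\leq p^j$, let $Y_{-1}=0$, and define
\[
\psi_j:U_{j-1}\to\E^m/Y_{j-1},\qquad
\psi_j(v)=\sum_{i:\,q_i=p^j}\bar z_i(v)^{p^j}\,b_i+Y_{j-1}.
\]
This map is additive and satisfies $\psi_j(\mu v)=\mu^{p^j}\psi_j(v)$. Its kernel
is $U_j$ and its image is $Y_j/Y_{j-1}$. Our aim is to compute $Y_e$, whose
dimension is $c$.

\subsection{An algorithm over the perfect closure}

Here the unit-cost operations are the field operations of $\E$, equality tests
and $p$th roots. We say that \emph{level $j$ is known} if we have bases of
$U_j$, of $Y_j$, and of a complement $X_j$ of $U_j$ in $U_{j-1}$, together with
the values of $\psi_j$ on the basis of $X_j$. For $w\in Y_j$ we can then find the
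unique $u\in X_j$ with $\psi_j(u)=w+Y_{j-1}$, by solving a linear system and
taking $p^j$th roots.

To evaluate $\psi_j$ we need arcs along which $\Phi$ vanishes to order $p^j$.
They cannot be built one coefficient at a time, because an error at level $j$
becomes visible only at $p^j$ times its own order. Algorithm~\ref{algo:lift}
therefore repairs all lower levels before each correction at level $j$.

\begin{algorithm}[ht]
\caption{$\Lift(j,\gamma,k)$}\label{algo:lift}
\If{$j=-1$}{\Return $\gamma$}
\For{$h=\lceil k/p^{j+1}\rceil,\dots,\lceil k/p^j\rceil-1$}{
$\gamma\gets\Lift(j-1,\gamma,p^jh)$\;
$w\gets$ the coefficient of $\lambda^{p^jh}$ in $\Phi(\gamma)$\;
Find $u\in X_j$ with $\psi_j(u)=w+Y_{j-1}$\;
$\gamma\gets\gamma-\lambda^hu$\;
}
\Return $\Lift(j-1,\gamma,k)$
\end{algorithm}

\begin{lemma}\label{lem:lift}
Let $-1\leq j<e$ and $1\leq k\leq t$, and suppose that levels $0,\dots,j$ are
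known. Let $\gamma$ be an arc with
$\ord z_i(\gamma)\geq k/\max(q_i,p^{j+1})$ for all $i$. Then $\Lift(j,\gamma,k)$
returns an arc $\gamma'$ such that
\begin{enumerate}
\item $\ord z_i(\gamma')\geq k/q_i$ for all $i$;
\item $\gamma'-\gamma$ has order at least $k/p^{j+1}$, and its coefficients lie
in $X_0+\dots+X_j$.
\end{enumerate}
It evaluates $\Phi$ fewer than $t^{j+1}$ times, each time modulo
$\lambda^{t+1}$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=-1$ the hypothesis is already (1). For $j\geq0$,
we show that the pass of the loop with index $h$ begins with
\[
\text{(a) }\ord z_i(\gamma)\geq h\ \text{ if }q_i\leq p^j,\qquad\qquad
\text{(b) }\ord z_i(\gamma)\geq k/q_i\ \text{ if }q_i>p^j.
\]
For the first pass this is the hypothesis. Note that a change of $\gamma$ by a
multiple of $\lambda^h$ changes each $z_i(\gamma)$ by such a multiple. It
therefore preserves (b), since $h\geq k/p^{j+1}\geq k/q_i$ when $q_i>p^j$.

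Consider one pass, in which $p^jh<k$. By (a) and (b), the recursive call meets
the hypothesis of the lemma. It changes $\gamma$ by a multiple of $\lambda^h$,
and afterwards $\ord z_i(\gamma)\geq p^jh/q_i$ for all $i$. So $w$ is given by
\eqref{eq:coefficient}, with $p^jh$ in place of $k$. The terms with $q_i>p^j$
vanish by (b). Hence $w\in Y_j$, and $u$ exists. It satisfies
$\bar z_i(u)=\zeta_i$ for $q_i=p^j$, and $\bar z_i(u)=0$ for $q_i<p^j$. As
$\gamma$ has no constant term,
\[
z_i(\gamma-\lambda^hu)\equiv z_i(\gamma)-\lambda^h\bar z_i(u)
\pmod{\lambda^{h+1}}.
\]
For $q_i=p^j$, the correction removes the coefficient of $\lambda^h$. For
$q_i<p^j$, the order was at least $ph\geq h+1$, and it stays at least $h+1$.
Thus the pass ends with (a) for $h+1$ and with (b).

After the loop, (a) holds with $h=\lceil k/p^j\rceil$, also when the loop is
empty. So the last call meets the hypothesis and gives (1). Every change made to
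$\gamma$ has the form required in (2).

There are at most $t-1$ passes. If $T_j$ is the largest number of evaluations at
level $j$, then $T_j+1\leq t(T_{j-1}+1)$ and $T_{-1}=0$. This gives the count.
\end{proof}

\begin{proposition}\label{prop:generic}
An independent set of size $c$ can be found with $t^{e+O(1)}\sigma^{O(1)}$
operations in $\E$, starting from $x_1,\dots,x_n$ and constants in $\F$.
\end{proposition}

\begin{proof}
Let $0\leq j\leq e$, and suppose that the levels below $j$ are known. For each
vector $v$ in the basis of $U_{j-1}$, compute $\gamma=\Lift(j-1,\lambda v,p^j)$.
The hypothesis of Lemma~\ref{lem:lift} holds, because every $z_i(\lambda v)$ has
order at least $1$.

Let $v'$ be the velocity of $\gamma$. By part (1) of that lemma,
$v'\in U_{j-1}$. By part (2), $v'-v$ lies in $X_0+\dots+X_{j-1}$, which is a
complement of $U_{j-1}$. Hence $v'=v$. By \eqref{eq:coefficient}, the
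coefficient of $\lambda^{p^j}$ in $\Phi(\gamma)$ represents $\psi_j(v)$.

Knowing $\psi_j$ on a basis, we obtain its image and its kernel by linear algebra
and $p^j$th roots. For $X_j$ we take the span of basis vectors whose images form
a basis of the image. So level $j$ becomes known. In total there are at most
$(e+1)nt^e$ evaluations of $\Phi$, each of which runs the circuits over
$\E[\lambda]/(\lambda^{t+1})$.

Finally, choose a set $S$ of $c$ coordinates onto which $Y_e$ projects
isomorphically. By \eqref{eq:phi}, the $\Phi_l$ with $l\in S$ generate $I$ modulo
$\fm^q$. Apply parts (1) and (2) of Lemma~\ref{lem:normal} to the sublist
$(f_l)_{l\in S}$. They show that its algebraic rank is at least $c=|S|$.
\end{proof}

\subsection{An algorithm over finite fields}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main2}.]
Let $T\geq n$ be the bound of Proposition~\ref{prop:generic} on the number of
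operations, and put $x_i'=x_i^{1/p^T}$. Every element computed in the run over
$\E$ lies in $\F(x_1',\dots,x_n')$. Write these elements in lowest terms, and
consider the largest degree of a numerator or denominator. It is $p^T$ at the
start. An arithmetic operation at most doubles it, and a $p$th root does not
increase it. We treat an equality test as a subtraction followed by a test for
zero. So the run involves at most $4T$ nonzero numerators and denominators, each
of degree at most $(2p)^T$.

Construct an extension $\F'$ of $\F$ with at least $40T(2p)^T$ elements and of
degree $O(T\log p)$. This takes randomized polynomial time, with failure
probability at most $1/10$. By the Schwartz--Zippel lemma \cite{Sch80,Zip79}, a
random point $a'\in(\F')^n$ is a zero of none of these polynomials with
probability at least $9/10$. Evaluation at such a point respects all operations
and tests of the run, including the $p$th roots.

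We therefore run the algorithm over $\F'$, with $\xi$ replaced by
$a=((a_1')^{p^T},\dots,(a_n')^{p^T})$, which is a uniformly random point. We
return the empty set if a step is undefined or the bound $T$ is exceeded. With
probability at least $2/3$, the output is that of the run over $\E$. By
Lemma~\ref{lem:normal} it then has both required properties. Each operation in
$\F'$ takes time polynomial in $T$ and $\log|\F|$.
\end{proof}

\section{On the limits of the results}\label{sec:limits}

\subsection{The dependence on the error}

Theorem~\ref{thm:main1} cannot be made polynomial in $1/\varepsilon$ without
solving Edmonds' problem. The reduction is standard.

\begin{proposition}
Suppose that the algebraic rank of quadratic polynomials over $\F$ can be
approximated within $1-\varepsilon$ deterministically, in time polynomial in the
input size and $1/\varepsilon$. Then the rank of a symbolic matrix
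$B(x)=\sum_{i=1}^nx_iB_i$ over $\F(x)$ can be computed in deterministic
polynomial time.
\end{proposition}

\begin{proof}
Let $B(x)$ have $k$ columns, and let $y$ be a vector of $k$ new variables. The
list formed by $x_1,\dots,x_n$ and the coordinates of $B(x)y$ has algebraic rank
$n+\rk B(x)$. For $\varepsilon<1/(n+k)$, the approximation determines this
integer.
\end{proof}

\subsection{Two examples for the criterion}

Stability cannot be dropped from Corollary~\ref{cor:criterion}. The list
$(x_1^2,x_1x_2,x_2^2)$ has algebraic rank $2$, but its only $3$-witness at the
origin consists of all three polynomials.

The inequality in the corollary is sharp.

\begin{proposition}
In characteristic $p>0$, for all $k,d\geq1$, there is a list of degree $D=p$ and
algebraic rank $r=kd$ with the following property. For $q=p^k$, every point is
$q$-stable, and its smallest $q$-witnesses have size $(k-1)d$.
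\end{proposition}

\begin{proof}
Let $f_i=x_i^p-x_{i+1}$ for $i<k$, and let $f_k=x_k^p$. Then
\[
x_1^{p^k}=f_1^{p^{k-1}}+\dots+f_{k-1}^{p}+f_k.
\]
So $x_1$, and with it every $x_i$, is algebraic over $\F(f)$. Thus the algebraic
rank is $k$. The $f_i$ are additive, so the matrices $M_1,\dots,M_q$ are constant
and every point is stable. The identity shows that $[k-1]$ is a $q$-witness. It
is a smallest one, because $f_1,\dots,f_{k-1}$ have independent linear parts. Now
take $d$ copies of this list in disjoint sets of variables.
\end{proof}

Here $q^{\,r-|S|}=D^r$. So the order $q=D^{1/\varepsilon}$ used in
Theorem~\ref{thm:main1} is the one that this criterion needs for the factor
$1-\varepsilon$.

\section{Concluding remarks}\label{sec:concl}

We have shown that the algebraic rank of bounded-degree polynomials has a
deterministic PTAS in every characteristic. We have not settled the exact
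problem. The inseparability can be exponential in $n$, as the last example shows,
and it is still open whether algebraic independence over $\F_2$ can be tested in
randomized polynomial time.

Two quantitative questions remain. The exponent in Theorem~\ref{thm:main1} is
exponential in $1/\varepsilon$, whereas in characteristic zero it is linear
\cite{BBJP19}. Closing this gap would require a way to certify stability, or a
weaker property that still suffices, without examining all monomials of degree
below $q$. The factor $t^{O(\log_pt)}$ in Theorem~\ref{thm:main2} comes from the
nested corrections of Algorithm~\ref{algo:lift}. A lifting procedure that is
polynomial in $t$ would give a randomized PTAS for all circuits of polynomial
degree.

\end{document}
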